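\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}
\newtheorem{propintro}[theointro]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rmkintro}[theointro]{Remark}

\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cO{\mathcal{O}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\uS{\underline{S}}
\def\om{\omega}
\def\ep{\varepsilon}

\begin{document}

\title[Weighted K-energy and the Calabi flow]
{Weighted K-energy and the Calabi flow past its singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Calabi flow can become singular in finite time, after which it continues as a curve of finite energy potentials. We show that for every $U(n)$-invariant initial metric on $\C\P^n$ with $n\leq 9$, this continuation is a smooth Calabi flow on the whole manifold outside a closed set of times of measure zero. The same holds for admissible metrics on projective bundles of any dimension, provided that the two fixed components of the circle action have codimension at most $9$. There is no assumption of stability or of small energy. The proof uses a K-energy with a singular weight, whose dissipation controls a subcritical norm of the metric.
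\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\om)$ be a compact K\"ahler manifold of complex dimension $n$. By an inequality of Chen \cite{ch}, the K-energy of the class $[\om]$ can be bounded from below by following a single path of metrics along which the Calabi energy decays fast enough. Clarke and Tipler \cite{ct} extended this method to the modified K-energy. They applied it to small invariant deformations of extremal manifolds, where a suitable path comes from a smooth test configuration. On a general manifold, the natural candidate for such a path is the gradient flow of the K-energy, that is the Calabi flow \cite{c1}
\begin{equation}
\label{eq:calabi}
\partial_t\phi=S(\phi)-\uS .
\end{equation}
Near a metric of constant scalar curvature, this flow is well understood by the work of Chen and He \cite{che} and of Chen and Sun \cite{cs}. Far from such a metric, the first obstacle is regularity.

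Chen conjectured that (\ref{eq:calabi}) always has a smooth solution for all time. This was recently proved for surfaces by Chen, Li, Wang and Zheng \cite{clwz}. It is false in general: a finite-time singularity on $\C\P^{10}$ is constructed in \cite{oai}, and Kitamura has reported examples on $\C\P^7$ (see \cite[Section 1.1]{clwz}). What exists in every dimension is the \emph{weak Calabi flow} of Streets \cite{st1,st2}, which Berman, Darvas and Lu \cite{bdl} realized as a curve of finite energy potentials. It agrees with the smooth flow up to the first singular time. Its construction says nothing on whether it ever passes through a smooth metric again.

We answer this question for the metrics of Calabi's ansatz, in the general form given by Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman \cite{acgt}. These \emph{admissible} metrics live on projective bundles $\P(E_0\oplus E_1)$, and their definition is recalled in Section~\ref{sec:background}. They are invariant under a circle action with two fixed components, whose complex codimensions $m_0$ and $m_1$ are the ranks of the two bundles. Our main result is the following:

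\begin{theointro}
\label{theo:main}
Let $\om$ be an admissible K\"ahler metric on $X=\P(E_0\oplus E_1)$, and assume that $m_0\leq 9$ and $m_1\leq 9$. Let $(\phi_t)_{t\geq 0}$ be the weak Calabi flow starting from $\om$.
\begin{itemize}
\item[(1)] There is a closed set $\Sigma\subset[0,\infty)$ of Lebesgue measure zero, with $0\notin\Sigma$, such that $\phi$ is a smooth solution of (\ref{eq:calabi}) on $X\times([0,\infty)\setminus\Sigma)$.
\item[(2)] It is the only curve of finite energy potentials starting from $0$ that is locally Lipschitz for the Mabuchi distance and has property $(1)$.
\end{itemize}
\end{theointro}

\noindent The dimension of $X$ is arbitrary, and its K\"ahler class may be unstable. The simplest case is:

\begin{corintro}
\label{cor:cpn}
For $n\leq 9$, the weak Calabi flow starting from any $U(n)$-invariant K\"ahler metric on $\C\P^n$ is a smooth Calabi flow on an open set of times of full measure.
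\end{corintro}

Theorem \ref{theo:main} is an analogue of Leray's structure theorem for the Navier--Stokes equations \cite{le}. The closest earlier results for admissible metrics are those of Guan \cite{gu} and Sz\'ekelyhidi \cite{sz} on $\C\P^1$-bundles. There $m_0=m_1=1$, and a bound on the Calabi energy is enough to keep the flow smooth.

\begin{rmkintro}
The usual energy estimates do not reach Theorem \ref{theo:main}. Under a dilation transverse to a submanifold of complex codimension $m$, the Calabi energy is critical for $m=2$, and its rate of dissipation is critical for $m=4$. Both are supercritical for $m\geq 5$.
\end{rmkintro}

\begin{rmkintro}
We prove nothing for initial metrics that are not admissible. We also do not decide when $\Sigma$ is empty, so the question of long-time existence in dimensions $3\leq n\leq 6$, raised in \cite{clwz}, is not settled here. The bound $9$ is sharp for the inequality on which the proof rests (Remark \ref{rmk:ten}). We do not know whether it is sharp for the theorem.
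\end{rmkintro}

The proof is based on a new a priori estimate. An admissible metric is determined by a function $\Theta$ on $[0,1]$, its profile. Let $\Theta_0$ be the profile of $\om$. Up to a linear term, the K-energy is
\begin{equation}
\label{eq:entropy}
E_w(\Theta)=\int_0^1\Big(\frac{\Theta_0}{\Theta}-1-\log\frac{\Theta_0}{\Theta}\Big)\,w\,dx
\end{equation}
with $w$ equal to the Duistermaat--Heckman density $p$. This density vanishes to order $m_0-1$ at $0$ and $m_1-1$ at $1$, so the K-energy hardly sees the fixed components. We use instead the weight
$$
w=r^{1-2\kappa},\qquad r=x(1-x),
$$
with $\kappa>0$ small. The functional $E_w$ is still bounded from below, but the Calabi flow is not its gradient flow, and its derivative along the flow has no evident sign. We show that this derivative is coercive. For a positive weight $\rho$ on $(0,1)$, set
$$
\Vert f\Vert_\rho^2=\int_0^1\big(f''^2+r^{-2}f'^2+r^{-4}f^2\big)\,\rho\,dx .
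$$

\begin{propintro}
\label{prop:coercive}
Assume that $m_0,m_1\leq 9$. There are $\kappa\in(0,\frac12)$ and $c,C>0$ such that, for $w=r^{1-2\kappa}$ and every $f\in H^2(0,1)$ with compact support in $(0,1)$,
$$
\int_0^1 (wf)''\,\frac{(pf)''}{p}\,dx\;\geq\; c\,\Vert f\Vert_w^2-C\,\Vert f\Vert_p^2 .
$$
\end{propintro}

\noindent The last term is controlled by the Calabi energy. We deduce an estimate that holds across singular times:

\begin{propintro}
\label{prop:apriori}
Assume that $m_0,m_1\leq 9$, and let $w$ be as above. The equation satisfied by the profile has an energy solution $\Theta_t$ on $[0,\infty)$ starting from $\Theta_0$ (see Definition \ref{def:solution}), and there is a constant $C$ such that for all $T>0$,
$$
\int_0^T\Vert\Theta_t-\Theta_0\Vert_w^2\,dt\leq CT .
$$
\end{propintro}

Because $\kappa>0$, the norm $\Vert\cdot\Vert_w$ is subcritical: when it is finite, the metric is H\"older continuous on all of $X$. A theorem of He \cite{he} then restarts the smooth flow at almost every time, and we conclude as in Leray's argument.

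Three ideas in the proof come from other fields. Entropy estimates for degenerate fourth order equations go back to Bernis and Friedman \cite{bf}. Estimating a second convex functional along a discrete gradient flow is the method of Matthes, McCann and Savar\'e \cite{mms}. The positivity of a fourth order operator against a singular weight, in a limited range of dimensions, is familiar from the work of Maz'ya \cite{ma}.

\subsection{Plan of the paper}
Section \ref{sec:background} collects the facts that we need on the weak Calabi flow and on admissible metrics. Proposition \ref{prop:coercive} is proved in Section \ref{sec:coercive}, and Proposition \ref{prop:apriori} in Section \ref{sec:solutions}. Section \ref{sec:proof} contains the proof of Theorem \ref{theo:main}, and Section \ref{sec:ap} gives examples.

\section{The Calabi flow and admissible metrics}
\label{sec:background}

\subsection{The weak Calabi flow}
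Let
$$
\cH=\lbrace\phi\in C^\infty(X)\ \vert\ \om_\phi:=\om+\sqrt{-1}\partial\bar\partial\phi>0\rbrace .
$$
We write $S(\phi)$ for the trace of the Ricci form of $\om_\phi$, $\uS$ for its average, and $d\mu_\phi$ for the volume form normalized to have mass one. The Mabuchi metric $\int_X(\delta\phi)^2d\mu_\phi$ defines a distance $d$ on $\cH$. The completion of $(\cH,d)$ is the finite energy space $\cE^2$ \cite{da}.

We will use two results on the flow. The first extends the contraction property of Calabi and Chen \cite{cc}.

\begin{theorem}[{\cite{st1,st2}, \cite[Section 6]{bdl}}]
\label{theo:weak}
The weak Calabi flow is a semigroup $(\cS_t)_{t\geq0}$ of $1$-Lipschitz maps of $(\cE^2,d)$. Its trajectories are continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. A smooth solution of (\ref{eq:calabi}) is a trajectory as long as it exists.
\end{theorem}

For $0<\gamma<1$, let $c^{2,\gamma}$ be the closure of $C^\infty(X)$ in $C^{2,\gamma}(X)$.

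\begin{theorem}[{\cite{he}}]
\label{theo:he}
Let $\psi\in c^{2,\gamma}$ with $\om_\psi>0$. There are $T>0$ and a neighbourhood $U$ of $\psi$ in $c^{2,\gamma}$ such that every element of $U$ is the initial value of a solution of (\ref{eq:calabi}) that lies in $C([0,T],c^{2,\gamma})$ and is smooth for $t>0$. In this space, the solution depends continuously on its initial value. For a smooth initial value it is the usual smooth Calabi flow.
\end{theorem}

\subsection{Admissible metrics}
\label{sec:admissible}
The facts in this subsection can be found in \cite{acgt}, up to normalization. Let $B$ be a compact K\"ahler manifold, possibly a point, which is locally a product of factors $(B_a,\om_a)$ of constant scalar curvature. Let $E_0$ and $E_1$ be projectively flat hermitian bundles on $B$, of ranks $m_0$ and $m_1$. Assume that $c_1(E_1)/m_1-c_1(E_0)/m_0$ is a linear combination of the classes $[\om_a]$. The circle acts on $X=\P(E_0\oplus E_1)$ by scalar multiplication on $E_0$.

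Admissible metrics are those obtained from these data by Calabi's ansatz. We fix one of them, $\om$, and scale it so that its moment map $y$ has image $[0,1]$. The function $y$ is Morse--Bott. Its critical set consists of $\lbrace y=0\rbrace$ and $\lbrace y=1\rbrace$, of complex codimensions $m_0$ and $m_1$. The admissible metrics of the class $[\om]$ are the $\om_\phi$ with $\phi=\Phi(y)\in\cH$ and $\Phi\in C^\infty[0,1]$. We call such potentials admissible.

Let $x:X\to[0,1]$ be the moment map of an admissible metric $\om_\phi$. The push-forward of $d\mu_\phi$ by $x$ is $p\,dx$, where
$$
p(x)=x^{m_0-1}(1-x)^{m_1-1}p_B(x)
$$
does not depend on $\phi$, and $p_B$ is a product of affine functions that are positive on $[0,1]$. The \emph{profile} $\Theta$ of $\om_\phi$ is the squared length of the generator of the action, suitably normalized and viewed as a function of $x$. It is smooth on $[0,1]$, positive on $(0,1)$, and satisfies
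$$
\Theta(0)=\Theta(1)=0,\qquad \Theta'(0)=1,\qquad \Theta'(1)=-1 .
$$
The scalar curvature is $R-(p\Theta)''/p$, where the function $R(x)$ does not depend on $\phi$.

Let $\Theta_0$ be the profile of $\om$, and let $\sigma_0\in C^\infty[0,1]$ be the function $S(0)-\uS$. With the notation
$$
f=\Theta-\Theta_0,\qquad Af=\frac{(pf)''}{p},
$$
we have
\begin{equation}
\label{eq:scal}
S(\phi)-\uS=\sigma_0-Af .
\end{equation}

Fix $u_0$ with $u_0''=1/\Theta_0$. The Legendre transform identifies the admissible potentials with the convex set
$$
\cQ=\lbrace q\in C^\infty[0,1]\ \vert\ 1+\Theta_0q''>0\rbrace .
$$
The potential $\phi_q=\Phi(y)$ associated with $q\in\cQ$ is the difference of the Legendre transforms of $u_0+q$ and $u_0$, evaluated at $u_0'(y)$. Its profile and its moment map satisfy
\begin{equation}
\label{eq:legendre}
q''=\frac1\Theta-\frac1{\Theta_0},\qquad
u_0'(x)+q'(x)=u_0'(y),\qquad
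\Phi'(y)=\frac{x-y}{\Theta_0(y)} .
\end{equation}
The eigenvalues of $\om_{\phi_q}$ with respect to $\om$ are $\Theta(x)/\Theta_0(y)$ and the ratios $\ell(x)/\ell(y)$, where $\ell$ runs over the affine factors of $p$.

Under a variation of $q$ one has $\delta\phi_q=-\delta q(x)$. Integrating along a segment of $\cQ$ gives
\begin{equation}
\label{eq:lip}
\sup_X\vert\phi_{q_1}-\phi_{q_2}\vert\leq\sup_{[0,1]}\vert q_1-q_2\vert,\qquad
d(\phi_{q_1},\phi_{q_2})\leq\Vert q_1-q_2\Vert_{L^2(p)} ,
\end{equation}
where $L^2(p)=L^2((0,1),p\,dx)$. Hence $q\mapsto\phi_q$ extends to a $1$-Lipschitz map from the closure $\overline{\cQ}\subset L^2(p)$ to $\cE^2$.

\subsection{The reduced equation}
A smooth Calabi flow with admissible initial value stays admissible. Indeed, on admissible potentials, (\ref{eq:calabi}) reduces to a $U(m_0)\times U(m_1)$-invariant parabolic equation on a fibre of $X\to B$, with the same principal part as the Calabi flow of that fibre. Its local solutions give solutions on $X$, and these are unique. By (\ref{eq:scal}) and (\ref{eq:legendre}), the flow then reads
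\begin{equation}
\label{eq:reduced}
\partial_tq=Af-\sigma_0,\qquad q''=\frac1{\Theta_0+f}-\frac1{\Theta_0} .
\end{equation}
This is the gradient flow in $L^2(p)$ of the K-energy $E_p(\Theta)+\int_0^1\sigma_0\,q\,p\,dx$.

\begin{remark}
Passing to the modified K-energy changes $\sigma_0$ by an affine function of $x$. This has no effect on the evolution of the profile, so all our estimates also hold for the modified Calabi flow.
\end{remark}

\section{A weighted inequality}
\label{sec:coercive}

In this section we prove Proposition \ref{prop:coercive}.

\subsection{The model operator}
For an integer $m\geq1$, let $A_mf=x^{1-m}(x^{m-1}f)''$ on $(0,\infty)$.

\begin{lemma}
\label{lem:model}
There are $\kappa\in(0,\frac12)$ and $c>0$ such that, for $1\leq m\leq 9$ and every $f\in H^2$ with compact support in $(0,\infty)$,
$$
\int_0^\infty(x^{1-2\kappa}f)''\,A_mf\,dx\geq c\int_0^\infty\big(f''^2+x^{-2}f'^2+x^{-4}f^2\big)\,x^{1-2\kappa}dx .
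$$
\end{lemma}

\begin{proof}
By density we may assume that $f$ is smooth. We have
$$
(A_m\,x^{k+1})''=P(k)\,x^{k-3},\qquad P(k)=(k+m)(k+m-1)(k-1)(k-2).
$$
Write $f=x^{1+\kappa}\zeta(s)$ with $s=\log x$. The integral on the right hand side of the lemma is comparable to $\Vert\zeta\Vert^2_{H^2(\R)}$. After two integrations by parts, the left hand side becomes
$$
\int_\R\zeta\,P(\kappa+\partial_s)\zeta\,ds=\int_\R \mathrm{Re}\,P(\kappa+i\xi)\,\vert\hat\zeta(\xi)\vert^2d\xi ,
$$
where $\hat\zeta$ is the unitary Fourier transform. The function $\mathrm{Re}\,P(\kappa+i\xi)$ is a monic polynomial of degree four in $\xi$. It is therefore enough to show that it is positive on $\R$.

Set
$$
\alpha=(2-\kappa)(m+\kappa),\qquad \beta=(1-\kappa)(m-1+\kappa),\qquad b=m-2+2\kappa .
$$
For $k=\kappa+i\xi$ we have
$$
(k+m)(k-2)=-(\xi^2+\alpha)+ib\xi,\qquad (k+m-1)(k-1)=-(\xi^2+\beta)+ib\xi .
$$
If $0<\kappa<1$, then $\alpha$ and $\beta$ are positive, and
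\begin{eqnarray*}
\mathrm{Re}\,P(\kappa+i\xi)&=&(\xi^2+\alpha)(\xi^2+\beta)-b^2\xi^2\\
&=&\big(\xi^2-\sqrt{\alpha\beta}\big)^2+\big((\sqrt\alpha+\sqrt\beta)^2-b^2\big)\,\xi^2 .
\end{eqnarray*}
This is positive on $\R$ if and only if
\begin{equation}
\label{eq:condition}
\sqrt\alpha+\sqrt\beta>\vert b\vert .
\end{equation}
At $\kappa=0$, inequality (\ref{eq:condition}) reads
$$
\sqrt{2m}+\sqrt{m-1}>\vert m-2\vert .
$$
This is clear for $m=1$ and $m=2$. For $m=9$ it is the inequality $5\sqrt2>7$. By concavity it holds for $2\leq m\leq9$. By continuity, (\ref{eq:condition}) holds for all $1\leq m\leq 9$ once $\kappa>0$ is small enough.
\end{proof}

From now on $\kappa$ is fixed as in Lemma \ref{lem:model}, and $w=r^{1-2\kappa}$.

\subsection{Proof of Proposition \ref{prop:coercive}}
Let $D(f)=\int_0^1(wf)''Af\,dx$, and set
$$
N=\vert f''\vert+x^{-1}\vert f'\vert+x^{-2}\vert f\vert .
$$
On $[0,\frac12]$, the functions $p/x^{m_0-1}$ and $w/x^{1-2\kappa}$ are smooth and positive, and the second one equals $1$ at $0$. Hence on this interval,
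$$
\vert Af-A_{m_0}f\vert\leq CxN,\qquad \vert(wf)''-(x^{1-2\kappa}f)''\vert\leq Cx^{2-2\kappa}N .
$$
If $f$ is supported in $(0,2\delta)$, it follows that $D(f)$ differs from the left hand side in Lemma \ref{lem:model} by at most $C\delta\Vert f\Vert_w^2$. The same argument applies near $1$, with $m_1$ in place of $m_0$. We can thus fix $\delta\in(0,\frac14)$ and $c>0$ such that $D(f)\geq c\Vert f\Vert^2_w$ whenever $f$ is supported in $(0,2\delta)\cup(1-2\delta,1)$.

Let $\chi$ be a smooth function that equals $1$ outside $K=[\delta,1-\delta]$ and vanishes near $[2\delta,1-2\delta]$. For a general $f$, the integrands of $D(f)-c\Vert f\Vert_w^2$ and of $D(\chi f)-c\Vert\chi f\Vert_w^2$ agree outside $K$. On $K$, both are bounded in absolute value by $C(f^2+f'^2+f''^2)$, and $p$ is bounded from below. Therefore
$$
D(f)-c\Vert f\Vert_w^2\geq D(\chi f)-c\Vert\chi f\Vert_w^2-C\Vert f\Vert_p^2\geq-C\Vert f\Vert_p^2 ,
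$$
which is the required inequality. \qed

\begin{remark}
\label{rmk:ten}
For $m\geq10$ one has $\sqrt{2m}+\sqrt{m-1}<m-2$. As $\kappa$ increases, $\alpha$ and $\beta$ decrease while $b$ increases. So $\mathrm{Re}\,P(\kappa+i\xi)$ takes negative values for every $\kappa\in(0,\frac12)$. Choose a compactly supported $\zeta$ on which the model form is negative, and translate it towards $s=-\infty$. Then $\Vert f\Vert_p\to0$ while $D(f)$ tends to a negative limit. Thus Proposition \ref{prop:coercive} fails as soon as $m_0$ or $m_1$ is at least $10$.
\end{remark}

\section{Energy solutions}
\label{sec:solutions}

We now solve (\ref{eq:reduced}) for all time and prove Proposition \ref{prop:apriori}.

\subsection{Definition and uniqueness}
Let $V$ be the Hilbert space of functions $f\in H^2_{loc}(0,1)$ with $\Vert f\Vert_p<\infty$. The difference of two smooth profiles vanishes to second order at $0$ and $1$, so it lies in $V$.

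Let $\chi_j\in C^\infty_c(0,1)$ be cut-off functions with $0\leq\chi_j\leq1$, equal to $1$ on $\lbrace r\geq1/j\rbrace$, and such that $r\vert\chi_j'\vert+r^2\vert\chi_j''\vert\leq C$. By dominated convergence, $\chi_jf\to f$ in $V$ for every $f\in V$.

\begin{lemma}
\label{lem:hardy}
On $V$, the norms $\Vert f\Vert_p$ and $\Vert Af\Vert_{L^2(p)}$ are equivalent.
\end{lemma}

\begin{proof}
Set $g=pf$. Since $r\vert p'\vert+r^2\vert p''\vert\leq Cp$, the norm $\Vert f\Vert_p$ is equivalent to $\Vert g\Vert_{1/p}$. Also $\Vert Af\Vert^2_{L^2(p)}=\int g''^2/p$, which gives one inequality. For the other we may assume that $f$ has compact support. Hardy's inequality
$$
\int_0^{1/2}x^{a-2}h^2\,dx\leq\frac4{(1-a)^2}\int_0^{1/2}x^ah'^2\,dx
$$
holds for $a<1$ and $h$ vanishing near $0$. We apply it to $g'$ with $a=1-m_0$, then to $g$ with $a=-1-m_0$, and argue in the same way near $1$.
\end{proof}

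\begin{definition}
\label{def:solution}
A pair $(q,f)\in L^2(p)\times V$ is \emph{compatible} if $\Theta=\Theta_0+f$ is positive on $(0,1)$ and $q''=1/\Theta-1/\Theta_0$ in the sense of distributions.

An \emph{energy solution} on an interval $I$ is a family of compatible pairs $(q_t,f_t)_{t\in I}$ such that $t\mapsto f_t\in V$ is measurable and locally bounded, and
$$
q_{t_2}-q_{t_1}=\int_{t_1}^{t_2}(Af_t-\sigma_0)\,dt\qquad\text{in } L^2(p),\text{ for all }t_1,t_2\in I .
$$
\end{definition}

Every smooth admissible Calabi flow is an energy solution.

\begin{lemma}
\label{lem:contraction}
If $(q_t,f_t)$ and $(\tilde q_t,\tilde f_t)$ are energy solutions, then $\Vert q_t-\tilde q_t\Vert_{L^2(p)}$ is non-increasing.
\end{lemma}

\begin{proof}
The function $\frac12\Vert q_t-\tilde q_t\Vert^2_{L^2(p)}$ is locally Lipschitz, and for almost every $t$ its derivative is $\int(q-\tilde q)\,A(f-\tilde f)\,p\,dx$. By compatibility,
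$$
\int_0^1(q-\tilde q)\,A\big(\chi_j(f-\tilde f)\big)\,p\,dx=\int_0^1\chi_j\Big(\frac1\Theta-\frac1{\tilde\Theta}\Big)(\Theta-\tilde\Theta)\,p\,dx\leq0 .
$$
We let $j\to\infty$ and use Lemma \ref{lem:hardy}.
\end{proof}

The next observation keeps profiles positive away from the endpoints.

\begin{lemma}
\label{lem:positive}
Let $\Theta\geq0$ be of class $H^2_{loc}$ on an open interval. If $1/\Theta$ is locally integrable, then $\Theta>0$.
\end{lemma}

\begin{proof}
The function $\Theta$ is of class $C^{1,1/2}$. At a zero $x_0$ its derivative vanishes, so $\Theta\leq C\vert x-x_0\vert^{3/2}$ nearby. Then $1/\Theta$ is not integrable near $x_0$.
\end{proof}

\subsection{A discrete flow}
Let $0<\ep<\frac14$ and $I_\ep=[\ep,1-\ep]$. We discretize (\ref{eq:reduced}) with time step $\ep$, and freeze the profile outside $I_\ep$. This will allow us to use the singular weight $w$ without boundary terms. Elements of $H^2_0(I_\ep)$ are extended by zero. In the next lemma we write $\Theta^k=\Theta_0+f^k$ and $\sigma^k=\sigma_0-Af^k$.

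\begin{lemma}
\label{lem:scheme}
There is a sequence $f^k\in H_0^2(I_\ep)$, with $f^0=0$, such that $\Theta^k>0$ on $(0,1)$, $\Vert\sigma^k\Vert_{L^2(p)}\leq\Vert\sigma_0\Vert_{L^2(p)}$, and
\begin{equation}
\label{eq:scheme}
\int g\,\Big(\frac1{\Theta^{k+1}}-\frac1{\Theta^k}\Big)\,dx=-\ep\int g''\,\sigma^{k+1}\,dx\qquad\text{for all }g\in H^2_0(I_\ep).
\end{equation}
\end{lemma}

\begin{proof}
Given $f^k$, consider the functional
$$
J(f)=\frac12\Vert\sigma_0-Af\Vert_{L^2(p)}^2+\frac1\ep\int_{I_\ep}\Big(\frac{\Theta}{\Theta^k}-1-\log\frac\Theta{\Theta^k}\Big)\,p\,dx
$$
on the closed convex set of those $f\in H^2_0(I_\ep)$ with $\Theta=\Theta_0+f\geq0$. The second term is non-negative, possibly infinite, and vanishes at $f^k$. By Lemma \ref{lem:hardy} and Fatou's lemma, $J$ is coercive and weakly lower semicontinuous. Let $f^{k+1}$ be a minimizer. The inequality $J(f^{k+1})\leq J(f^k)$ gives $\Vert\sigma^{k+1}\Vert_{L^2(p)}\leq\Vert\sigma^k\Vert_{L^2(p)}$.

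Write $\Theta=\Theta^{k+1}$. Comparing $f^{k+1}$ with $(1-\theta)f^{k+1}$, for $0<\theta\leq1$, shows that
$$
\int_{I_\ep}\frac{\log(\Theta+\theta(\Theta_0-\Theta))-\log\Theta}{\theta}\,p\,dx
$$
is bounded from above independently of $\theta$. The integrand is bounded from below, and it increases to $(\Theta_0/\Theta-1)p$ as $\theta$ decreases to $0$. Hence $1/\Theta$ is integrable on $I_\ep$. By Lemma \ref{lem:positive}, and because $\Theta=\Theta_0$ at the endpoints, $\Theta$ is positive on $I_\ep$. We may therefore differentiate $J$ at $f^{k+1}$ in the direction $g/p$. This gives (\ref{eq:scheme}).
\end{proof}

By Lemma \ref{lem:hardy}, we have
\begin{equation}
\label{eq:pbound}
\Vert f^k\Vert_p\leq C .
\end{equation}
Here and in the rest of this section, constants are independent of $k$ and $\ep$. We now estimate the weighted K-energy (\ref{eq:entropy}) along the sequence.

\begin{lemma}
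\label{lem:dissipation}
Assume that $m_0,m_1\leq 9$. For all $N\geq1$,
$$
E_w(\Theta^N)+c\,\ep\sum_{k=1}^N\Vert f^k\Vert_w^2\leq CN\ep .
$$
\end{lemma}

\begin{proof}
The integrand of $E_w$ is a convex function of $1/\Theta$, with derivative $w(\Theta_0-\Theta)=-wf$. Together with (\ref{eq:scheme}) applied to $g=wf^{k+1}$, this gives
\begin{eqnarray*}
E_w(\Theta^{k+1})-E_w(\Theta^k)&\leq&-\int wf^{k+1}\Big(\frac1{\Theta^{k+1}}-\frac1{\Theta^k}\Big)\,dx\\
&=&\ep\int wf^{k+1}\sigma_0''\,dx-\ep\int(wf^{k+1})''\,Af^{k+1}\,dx .
\end{eqnarray*}
Since $\sigma_0$ is smooth on $[0,1]$, the first integral on the last line is at most $C\Vert f^{k+1}\Vert_w$. By Proposition \ref{prop:coercive} and (\ref{eq:pbound}), the second one is at least $c\Vert f^{k+1}\Vert^2_w-C$. After changing the constants, we obtain
$$
E_w(\Theta^{k+1})-E_w(\Theta^k)\leq-c\,\ep\Vert f^{k+1}\Vert_w^2+C\ep .
$$
We sum over $k$ and use $E_w(\Theta^0)=0$.
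\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}
For $t\geq0$, let $k=\lceil t/\ep\rceil$ and set
$$
f_{\ep,t}=f^k,\qquad q_{\ep,t}=-\ep\sum_{j=1}^k\sigma^j=\int_0^{k\ep}(Af_{\ep,\tau}-\sigma_0)\,d\tau .
$$
Summing (\ref{eq:scheme}) gives
\begin{equation}
\label{eq:compat}
q_{\ep,t}''=\frac1{\Theta_0+f_{\ep,t}}-\frac1{\Theta_0}\qquad\text{in the interior of }I_\ep .
\end{equation}
Moreover $\Vert q_{\ep,t}-q_{\ep,t'}\Vert_{L^2(p)}\leq C(\vert t-t'\vert+\ep)$. By a diagonal argument there is a sequence $\ep\to0$ along which $q_{\ep,t}$ converges weakly in $L^2(p)$ for every $t$. Call the limit $q_t$.

Fix $t$. By (\ref{eq:pbound}), a subsequence of $f_{\ep,t}$ converges weakly in $V$, hence locally uniformly, to some $f_t$. The function $\Theta_t=\Theta_0+f_t$ is non-negative. Testing (\ref{eq:compat}) against non-negative functions in $C_c^\infty(0,1)$ and using Fatou's lemma, we see that $1/\Theta_t$ is locally integrable. So $\Theta_t>0$ by Lemma \ref{lem:positive}. We can now pass to the limit in (\ref{eq:compat}), and the pair $(q_t,f_t)$ is compatible.

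In particular $f_t$ is determined by $q_t$. It follows that the whole sequence $f_{\ep,t}$ converges weakly to $f_t$ in $V$, for every $t$. The map $t\mapsto f_t$ is thus measurable and bounded in the separable space $V$, and dominated convergence gives
$$
q_t=\int_0^t(Af_\tau-\sigma_0)\,d\tau .
$$
Hence $(q_t,f_t)$ is an energy solution with $q_0=f_0=0$.

Finally, $\Vert f_t\Vert_w\leq\liminf\Vert f_{\ep,t}\Vert_w$ by weak lower semicontinuity on compact subintervals. Since $E_w\geq0$, Lemma \ref{lem:dissipation} and Fatou's lemma give $\int_0^T\Vert f_t\Vert_w^2\,dt\leq CT$. \qed

\section{Regularity at almost every time}
\label{sec:proof}

We first translate the finiteness of $\Vert f\Vert_w$ into a statement on the complex manifold $X$.

\begin{proposition}
\label{prop:holder}
Let $(q,f)$ be a compatible pair with $\Vert f\Vert_w<\infty$, and let $0<\gamma<2\kappa$. There is a sequence $q_j\in\cQ$ converging uniformly to $q$, such that the potentials $\phi_{q_j}$ converge in $C^{2,\gamma}(X)$ to a function $\psi$ with $\om_\psi>0$.
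\end{proposition}

\begin{proof}
The Sobolev inequality on the intervals $[\rho,2\rho]$ and $[1-2\rho,1-\rho]$, rescaled to unit length, gives $\vert f\vert+r\vert f'\vert\leq Cr^{1+\kappa}\Vert f\Vert_w$. So the function $\eta=f/\Theta_0$ is of class $C^1$ on $(0,1)$, and
\begin{equation}
\label{eq:eta}
\vert\eta\vert+r\vert\eta'\vert\leq Cr^\kappa,\qquad 1+\eta\geq c>0 .
\end{equation}
The second bound holds because $1+\eta$ is continuous and positive, and tends to $1$ at both endpoints.

By cutting off with $\chi_j$ and mollifying, we find $\eta_j\in C_c^\infty(0,1)$ that converge uniformly to $\eta$ and satisfy (\ref{eq:eta}) with uniform constants. Set $\Theta_j=\Theta_0(1+\eta_j)$. Define $q_j\in\cQ$ by the equation $q_j''=1/\Theta_j-1/\Theta_0$ and the condition that $q_j-q$ and its derivative vanish at $\frac12$. Since $\vert q_j''\vert\leq Cr^{\kappa-1}$, which is integrable, $q_j\to q$ in $C^1[0,1]$. By (\ref{eq:lip}), the potentials $\phi_{q_j}=\Phi_j(y)$ converge uniformly. It remains to bound them in $C^{2,2\kappa}(X)$ and to bound the forms $\om_{\phi_{q_j}}$ from below. The constants that follow do not depend on $j$.

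Let $x=x(y)$ be the moment map of $\om_{\phi_{q_j}}$. The function $u_0'(x)-\log\frac x{1-x}$ is bounded, and so is $q_j'$. By (\ref{eq:legendre}), the ratios $x/y$ and $(1-x)/(1-y)$ are bounded above and below. The description of the eigenvalues in Section \ref{sec:admissible} then gives
\begin{equation}
\label{eq:equivalent}
C^{-1}\om\leq\om_{\phi_{q_j}}\leq C\om .
\end{equation}

We now work on $\lbrace y\leq\frac23\rbrace$, the region $\lbrace y\geq\frac13\rbrace$ being symmetric. Write $\Theta_0(y)=y\,a(y)$, where $a$ is smooth, positive on $[0,1)$, and $a(0)=1$. Differentiating the second equation in (\ref{eq:legendre}) gives $dx/dy=\Theta_j(x)/\Theta_0(y)$. So the ratio $\lambda=x/y$ satisfies
$$
\frac{y\lambda'}{\lambda}=\big(1+\eta_j(x)\big)\frac{a(x)}{a(y)}-1 .
$$
By (\ref{eq:eta}), the right hand side is $O(y^\kappa)$ and its derivative is $O(y^{\kappa-1})$. Hence $\vert\lambda'\vert\leq Cy^{\kappa-1}$ and $\vert\lambda''\vert\leq Cy^{\kappa-2}$. The third equation in (\ref{eq:legendre}) reads $\Phi_j'=(\lambda-1)/a$, so
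$$
\vert\Phi_j'\vert\leq C,\qquad \vert\Phi_j''\vert\leq Cy^{\kappa-1},\qquad \vert\Phi_j'''\vert\leq Cy^{\kappa-2} .
$$
Let $\varrho$ be the distance to $\lbrace y=0\rbrace$ for the metric $\om$. As $y$ is Morse--Bott, it is comparable to $\varrho^2$, and $\vert\nabla y\vert\leq C\varrho$. The chain rule gives
$$
\vert\nabla\phi_{q_j}\vert+\vert\nabla^2\phi_{q_j}\vert\leq C,\qquad \vert\nabla^3\phi_{q_j}\vert\leq C\varrho^{2\kappa-1} .
$$
Two points at distance $h$ can be joined by a path along which the integral of $\varrho^{2\kappa-1}$ is at most $Ch^{2\kappa}$: one first moves each of them by a multiple of $h$ away from $\lbrace y=0\rbrace$. The sequence $\phi_{q_j}$ is therefore bounded in $C^{2,2\kappa}(X)$, and converges in $C^{2,\gamma}(X)$. Its limit $\psi$ satisfies $\om_\psi>0$ by (\ref{eq:equivalent}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $(q_t,f_t)$ be the energy solution of Proposition \ref{prop:apriori}. The set
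$$
G=\lbrace t\geq0\ \vert\ \Vert f_t\Vert_w<\infty\rbrace
$$
has full measure. By Proposition \ref{prop:holder}, $q_t$ lies in $\overline\cQ$ for $t\in G$, hence for all $t$ by continuity. Thus $\psi_t=\phi_{q_t}$ is a Lipschitz curve in $\cE^2$ with $\psi_0=0$. We will show that it has property $(1)$, and then that it is the weak Calabi flow.

Fix $t_0\in G$. Let $q_j\in\cQ$ and $\psi\in c^{2,\gamma}$ be given by Proposition \ref{prop:holder} for the pair $(q_{t_0},f_{t_0})$. By Theorem \ref{theo:he}, there is $T=T(t_0)>0$ such that the smooth Calabi flow starting from $\phi_{q_j}$ exists on $[0,T]$ for all large $j$. These flows converge in $C([0,T],c^{2,\gamma})$ to a solution $\tilde\psi_s$ that starts from $\psi$ and is smooth for $s>0$.

The flow starting from $\phi_{q_j}$ is admissible, so it is of the form $\phi_{q_{j,s}}$ for an energy solution $q_{j,s}$. By Lemma \ref{lem:contraction},
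$$
d(\phi_{q_{j,s}},\psi_{t_0+s})\leq\Vert q_{j,s}-q_{t_0+s}\Vert_{L^2(p)}\leq\Vert q_j-q_{t_0}\Vert_{L^2(p)}\longrightarrow0 .
$$
Uniform convergence of potentials implies convergence for $d$. Hence $\psi_{t_0+s}=\tilde\psi_s$ for $0<s\leq T$. In other words, $\psi_t$ is a smooth Calabi flow on $(t_0,t_0+T(t_0))$. By Lemma \ref{lem:contraction} again, it also agrees on some interval $[0,T_0)$ with the smooth flow starting from $0$.

Let $\Omega$ be the union of $[0,T_0)$ and of the intervals $(t_0,t_0+T(t_0))$ for $t_0\in G$. This set is open in $[0,\infty)$, and we let $\Sigma$ be its complement. A point of $\Sigma\cap G$ is the left endpoint of a connected component of $\Omega$, so $\Sigma\cap G$ is countable. Since $G$ has full measure, $\Sigma$ has measure zero. Thus $\psi_t$ has property $(1)$.

Now let $\varphi_t$ be any locally Lipschitz curve in $\cE^2$ that starts from $0$ and has property $(1)$, with exceptional set $\Sigma'$. Consider
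$$
h(t)=d(\varphi_t,\cS_t(0)).
$$
By Theorem \ref{theo:weak}, $h$ is continuous on $[0,\infty)$, locally Lipschitz on $(0,\infty)$, and non-increasing on each component of the complement of $\Sigma'$. So $h'\leq0$ almost everywhere. As $h(0)=0$, the function $h$ vanishes identically. This proves $(2)$. Applied to $\varphi_t=\psi_t$, it shows that $\psi_t$ is the weak Calabi flow, which proves $(1)$.
\end{proof}

\begin{remark}
The constant in Proposition \ref{prop:apriori} does not depend on $T$. By the Sobolev estimate in the proof of Proposition \ref{prop:holder}, for every $L>0$ and $T>0$ the inequality
$$
\Big\vert\frac{\Theta_t}{\Theta_0}-1\Big\vert\leq L\,r^\kappa
$$
holds for all $t\in[0,T]$ outside a set of measure at most $CT/L^2$. So for most times the profile stays uniformly controlled near the two fixed components, even when the class contains no extremal metric and the flow degenerates as $t\to\infty$.
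\end{remark}

\section{Application}
\label{sec:ap}

Take for $B$ a point, so that $X=\P(\C^{m_0}\oplus\C^{m_1})=\C\P^n$ with $n=m_0+m_1-1$. The orbits of $U(m_0)\times U(m_1)$ are the level sets of the moment map. The admissible metrics are therefore exactly the invariant K\"ahler metrics, and Theorem \ref{theo:main} applies to all of them when $m_0,m_1\leq9$. This covers projective spaces of dimension up to $17$. The choice $m_0=n$, $m_1=1$ gives Corollary \ref{cor:cpn}. In that case $p=nx^{n-1}$, and the equation for the profile is
$$
\partial_t\Theta=\Theta^2\Big(\frac{n(n-1)}{x}-\frac{(x^{n-1}\Theta)''}{x^{n-1}}\Big)'' .
$$

For examples of unbounded dimension, let $X$ be the blow-up of $\C\P^n$ along a linear subspace $\C\P^k$, with $0\leq k\leq n-2$. Then $X$ is the bundle $\P(\cO^{\oplus(k+1)}\oplus\cO(-1))$ over $\C\P^{n-k-1}$. The fixed components of the circle action are the exceptional divisor and a copy of $\C\P^{n-k-1}$, of codimensions $1$ and $k+1$. In every K\"ahler class, the $U(k+1)\times U(n-k)$-invariant metrics are admissible. For $k\leq8$ and arbitrary $n$, the weak Calabi flow starting from any of them is thus a smooth Calabi flow outside a closed set of times of measure zero.

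\end{document}
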